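\documentclass[showkeys,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tl}{\theta_{(\ell)}}
\newcommand{\tn}{\theta_{(n)}}
\newcommand{\tv}{\theta_{(v)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{result}{Result}

\begin{document}

\title{On apparent horizons in fluid-gravity duality to all orders in gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article determines the apparent horizons in the geometry of conformal
fluid-gravity duality to all orders in the gradient expansion, in any boundary
dimension $d\geq3$. Booth, Heller, Plewa and Spali\'nski found a unique
boundary-covariant apparent horizon at second order and conjectured that this
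persists to all orders. The conjecture is shown to be false. Their hypersurface
cannot be foliated by marginally trapped surfaces where the fluid has both shear
and vorticity, whereas every hypersurface lying deeper at second order can be,
locally, where the shear is nonzero. Their entropy current nevertheless extends
to all orders. It is carried by a unique covariant hypersurface which is
marginally trapped with respect to the rest spaces of the fluid, and its
divergence is a sum of squares. Its flux equals the apparent horizon area for
every slicing at second order. At third order no current has this property.
\end{abstract}

\keywords{Gauge/gravity duality, Black holes, Quasilocal horizons, Entropy current.}

\maketitle

\section{Introduction}

Gauge-gravity duality \cite{Maldacena} turns questions about strongly coupled
plasmas into questions about black holes. At long wavelengths it becomes
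fluid-gravity duality \cite{BHMR,BLMMS}, which assigns a dynamical black brane to
each solution of the equations of relativistic hydrodynamics. This gives a large
class of black holes without symmetry in which competing definitions of a horizon
can be compared analytically.

The comparison matters because the area of a horizon is supposed to measure
entropy. The event horizon gives a hydrodynamic entropy current \cite{EH}, but it
responds to future events, and several examples indicate that an apparent horizon
is the better choice \cite{FHRR,CY}. The case has since been strengthened.
Engelhardt and Wall identified the area of an apparent horizon with a
coarse-grained entropy \cite{EW}. The dynamical entropy of Hollands, Wald and
Zhang agrees with this area at first order in the amplitude of a perturbation
\cite{HWZ,VY} and, under the null energy condition, at second order \cite{FJZC}.
The difficulty is that apparent horizons and their relatives \cite{Hayward,AK}
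depend on a slicing of spacetime \cite{AG,AMS,BF}.

Booth, Heller, Plewa and Spali\'nski \cite{BHPS}, following \cite{BHS}, proposed
that hydrodynamics removes this ambiguity. They required the horizon, and the
vector field normal to its leaves, to be built covariantly from the fluid
velocity, the temperature and the boundary metric. They found exactly one solution
at second order in gradients, computed its entropy current, and conjectured that
there is exactly one such apparent horizon to all orders. The second order
calculation was extended to charged fluids in \cite{PS}, where the conjecture is
repeated. It appears to have remained open, with no results on this horizon beyond
second order.

The present paper settles the conjecture and obtains the statements which replace
it. The method is to solve the marginal trapping condition for an arbitrary field
of tangent planes, and only then to ask whether the planes form surfaces. There
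are five results.
\begin{enumerate}
\item Every spacelike slicing of the boundary has a unique apparent horizon to all
orders. With $b=d/4\pi T$, its distance from the event horizon begins as
\be\label{intro}
r_{EH}-r_{AH}=\frac{4\,b\,\sigma_{\mu\nu}\sigma^{\mu\nu}}{d^2(d-1)}\,
\frac{1}{1-v_B^2\xi^2}+\dots,\qquad v_B^2=\frac{d}{2(d-1)},
\ee
where $\sigma_{\mu\nu}$ is the shear and $\xi$ is the tilt of the slices relative
to the fluid. The solution of \cite{BHPS} is the case $\xi=0$.
\item Where the shear is nonzero, the hypersurface of \cite{BHPS} is the sharp
outer limit of apparent horizons at second order. None lies outside it, and every
hypersurface strictly inside it is locally an apparent horizon to all orders.
\item The conjecture is false. Existence fails for flows with shear and vorticity,
and uniqueness fails for plane-symmetric flows. In the variables of \cite{BHPS}
both failures first show on the horizon at fifth order.
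\item The entropy current of \cite{BHPS} has a canonical covariant extension to
all orders, whose divergence is a sum of squares. The same form of the second law
holds on the apparent horizon of every slicing.
\item Although the position \eqref{intro} depends on the slicing, at second order
the area is always the flux of this one current. At third order the area is not
the flux of any slicing-independent current.
\end{enumerate}
Like the conjecture itself, these are statements about formal gradient expansions.
Convergence is neither assumed nor claimed.

Section \ref{geometry} collects the known facts about the bulk geometry which are
needed. Section \ref{horizons} locates the horizons and proves the first three
results. Section \ref{entropy} treats the entropy current and proves the other
two, and Section \ref{summary} discusses their consequences. Appendix \ref{appA}
derives a focusing identity, and Appendix \ref{appB} gives an explicit
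counterexample to the conjecture.

\section{The geometry dual to a conformal fluid\label{geometry}}

The fluid has velocity $u^\mu$ and temperature $T=d/4\pi b$, and lives in a metric
$g_{\mu\nu}$ of dimension $d\geq3$. The AdS radius and $4G_N$ are set to one. The
Weyl transformation $g_{\mu\nu}\to b^{-2}g_{\mu\nu}$, $u^\mu\to bu^\mu$,
$r\to br$ sets $b=1$, and this frame is used throughout. Any tensor built from $g$
and $u$ in this frame is a Weyl-invariant tensor of the original data.

All fields are formal power series in a parameter $\eps$, with coefficients which
are smooth functions of $\eps x^\mu$. Each $x$-derivative thus raises the order by
one. The coefficient of $\eps^j$ in a quantity $Q$ is written $Q^{(j)}$. A series
is called \emph{covariant} if its terms are universal polynomials in $g$, $g^{-1}$,
$u$, the boundary curvature and their covariant derivatives.

Let
\be
U=-u_\mu\ud x^\mu,\qquad P_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu,\qquad \kappa=\frac d2 .
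\ee
Boundary and bulk covariant derivatives are denoted by $\nabla$ and $\bn$, and the
bulk metric by $G$ or $\ip{\cdot}{\cdot}$. The following three facts are taken from
\cite{BHMR,EH,BLMMS}.

First, the equations of hydrodynamics imply that in the frame $b=1$ the
acceleration and the expansion of the fluid are of second order. Hence
\be\label{gradu}
\nabla_\mu u_\nu=\sigma_{\mu\nu}+\omega_{\mu\nu}+O(\eps^2),
\ee
with $\sigma$ the traceless shear and $\omega$ the vorticity. Below
$\sigma^2=\sigma_{\mu\nu}\sigma^{\mu\nu}$, and conditions such as $\sigma\neq0$ or
$\omega=0$ refer to the coefficient of $\eps$. There are no covariant transverse
vectors at orders zero and one. At second order there are two,
\be\label{V12}
V_{1\mu}=P_{\mu\nu}\nabla_\rho\sigma^{\nu\rho},\qquad
V_{2\mu}=P_{\mu\nu}\nabla_\rho\omega^{\nu\rho}.
\ee

Second, the dual metric solves $R_{ab}=-d\,G_{ab}$ order by order and has the form
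\be\label{metric}
\ud s^2=2\,U\,\ud r+\gamma_{\mu\nu}(r,x)\,\ud x^\mu\ud x^\nu,\qquad
\gamma=-f\,U\otimes U+r^2\big(P+2F(r)\,\sigma\big)+O(\eps^2).
\ee
Here $f=r^2-r^{2-d}$, so that $f(1)=0$ and $f'(1)=2\kappa$. The tensor $\gamma$ is
a covariant series whose coefficients are smooth at $r=1$. Neither the function
$F$ nor the higher order terms will be needed explicitly.

Third, the event horizon is the null hypersurface $r=r_E(x)=1+O(\eps^2)$. Its area
form, carried to the boundary along the ingoing null geodesics of constant
$x^\mu$, is dual to a current $J_E=u+O(\eps^2)$ directed along the generators.
Both $r_E$ and $J_E$ are covariant series, and
\be\label{Theta}
\Theta\equiv\nabla\cdot J_E=\frac{\sigma^2}{\kappa}+O(\eps^3).
\ee

\section{Locating the apparent horizons to all orders\label{horizons}}

\subsection{Preliminaries}

Consider a hypersurface $\Delta$ which reduces to the equilibrium horizon as
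$\eps\to0$,
\be
r=r_E(x)-\psi(x),\qquad \psi=O(\eps).
\ee
The function $\psi$ will be called its \emph{depth}. The coordinates $x^\mu$
identify $\Delta$ with the boundary, so boundary vectors are also regarded as
vectors tangent to $\Delta$. The induced metric is $h=P+O(\eps)$.

A \emph{screen} is a field of $(d-1)$-planes tangent to $\Delta$, given as the
kernel of a one-form
\be
\tau=U+\xi_\mu\ud x^\mu,\qquad \xi_\mu u^\mu=0 .
\ee
The \emph{tilt} $\xi$ is an arbitrary power series and may be nonzero at order
zero. This covers all planes which remain spacelike as $\eps\to0$. The screen is
tangent to a foliation exactly when $\tau\wedge\ud\tau=0$. A time function $t$ with
$u(t)>0$ gives such a screen, with
\be\label{tilt}
\tau=\frac{\ud t}{u(t)},\qquad \xi_\mu=\frac{P_\mu{}^\nu\partial_\nu t}{u(t)} .
\ee
Its slices are spacelike in the boundary metric when $\xi^2<1$.

If $E_i$ is a $g$-orthonormal frame orthogonal to $u$, the screen is spanned by
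$e_i=E_i-\xi_iu$. Define
\be
q_{ij}=h(e_i,e_j)=\delta_{ij}+O(\eps),\qquad a=\sqrt{\det q},\qquad
X=\xi_ie_i=\xi-\xi^2u .
\ee
Let $v$ be the vector tangent to $\Delta$ and orthogonal to the screen with
$\tau(v)=1$. Since $\ip{\partial_r}{e_i}=-\xi_i$, a second normal to the screen is
$\partial_r+\hat X$, where $\hat X=q^{ij}\xi_ie_j$. At order zero $v=u$ is null and
has unit product with this second normal. There is therefore a unique power series
$n$ which is null, normal to the screen, and obeys $\ip nv=-1$. In the notation of
\cite{BF,BHPS}, set
\be\label{normals}
C=\tfrac12\ip vv,\qquad \ell=v+Cn,\qquad m=\ell+Cn .
\ee
Then $\ell$ is the outgoing null normal, $\ip\ell n=-1$, and $m$ is normal to
$\Delta$ with $\ip mm=-2C$. Nothing has been divided by $C$, so the construction
is regular where $\Delta$ is null. All these objects are power series in $\psi$ and
in gradients, with coefficients polynomial in $\xi$.

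For any vector field $A$ along $\Delta$ let
\be
\theta_{(A)}=q^{ij}\ip{\bn_{e_i}A}{e_j}.
\ee
This is the usual expansion when the screen is integrable and $A$ is normal to it.
For $A$ tangent to $\Delta$ it equals $\frac12q^{ij}(\Lie_Ah)(e_i,e_j)$, and for
$A$ in the screen it will be written $\dv A$.

A hypersurface with a screen is called a \emph{marginal horizon} if $\tl=0$ to all
orders and $\tn<0$ at order zero. It is an \emph{apparent horizon} if the screen is
also integrable, so that $\Delta$ is foliated by marginally trapped surfaces.

\subsection{Finding the horizons: strategy}

The area current of \cite{BHS} can be written, for any screen, as
\be\label{J}
J=a\,v .
\ee
The frame $(v,e_i)$ has unit volume in the metric $g$, because $v-u$ lies in the
screen. Writing $[v,e_i]=\beta_iv+M_{ij}e_j$, one therefore has
$\nabla\cdot v=-M_{ii}$. On the other hand
$\tv=\frac12q^{ij}(\Lie_vh)(e_i,e_j)=v(\ln a)-M_{ii}$. It follows that
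$\nabla\cdot J=a\tv$, and by \eqref{normals}
\be\label{key}
a\,\tl=\nabla\cdot J+a\,C\,\tn .
\ee
For $\psi=0$ the hypersurface is null, so $C=0$ and $J=J_E$ for every screen. Thus
$a\tl$ equals $\Theta$ plus terms containing $\psi$. The unknown higher orders of
the metric are absorbed into $r_E$ and $\Theta$, and the leading terms in $\psi$ can
be found from \eqref{metric} alone.

\subsection{Finding the horizons: the marginality equation}

In this subsection $\simeq$ denotes equality up to terms which are at least
quadratic in $\psi$, or linear in $\psi$ with at least two further orders in
gradients. A subscript $E$ denotes the value at $\psi=0$ for the same screen. The
ingredients of \eqref{key} will be computed in turn.

\emph{The area density.} By \eqref{metric},
\be\label{h}
h\simeq h_E-\psi\,\partial_r\gamma-U\otimes\ud\psi-\ud\psi\otimes U .
\ee
Since $\sigma$ is traceless,
\be
\det\gamma(e_i,e_j)=r^{2(d-1)}\Big[1-\frac f{r^2}\big(\xi^2-2F\sigma(\xi,\xi)\big)\Big]+O(\eps^2).
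\ee
Half the logarithmic $r$-derivative of this expression at $r=1$ is
\be\label{alpha}
\alpha=(d-1)\chi+2\kappa F(1)\,\sigma(\xi,\xi),\qquad
\chi\equiv1-v_B^2\xi^2,\qquad v_B^2\equiv\frac{\kappa}{d-1}.
\ee
Using $U(e_i)=-\xi_i$ in \eqref{h} then gives
\be\label{a}
a\simeq a_E-\alpha\psi+X(\psi),\qquad a_E=\tau(J_E)=1+O(\eps^2).
\ee

\emph{The current.} To lowest order \eqref{h} gives
$h(v_E,e_i)=-2\kappa\psi\,\xi_i$. Restoring orthogonality to the screen,
\be\label{v}
v=v_E+2\kappa\psi X+O(\eps\psi,\psi^2),\qquad
J=J_E-\alpha\psi\,u+2\kappa\psi X+O(\eps\psi,\psi^2).
\ee
As $\nabla\cdot u=O(\eps^2)$, the divergence is
\be\label{divJ}
\nabla\cdot J\simeq\Theta-u(\alpha\psi)+2\kappa\nabla\cdot(\psi X).
\ee

\emph{The evolution parameter.} Use $\rho=r-r_E(x)$ as the radial coordinate. The
event horizon is null, so $G^{\rho\rho}=2\hat\kappa\rho$ for a regular function
$\hat\kappa$. Also $m=\lambda\bn(\rho+\psi)$ for some function $\lambda$. The
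relation $\ip mm=-2C$ becomes
\be\label{Cpsi}
C=\lambda^2\big(\hat\kappa\psi-\hat k(\psi)\big),\qquad
\hat k^\mu=G^{\rho\mu}+\tfrac12G^{\mu\nu}\partial_\nu\psi .
\ee
Up to terms $O(\eps^2,\psi)$ one has $\lambda=1$, $\hat\kappa=\kappa$ and
$\hat k=u$. Hence
\be\label{C}
C\simeq\kappa\psi-u(\psi).
\ee

\emph{The ingoing expansion.} This multiplies $C$, so it is needed only at
$\psi=0$ and to first order. There
\be\label{n}
n=-\partial_r-\hat X-\tfrac12\ip{\hat X}{\hat X}\,v+O(\eps^2).
\ee
Now $\theta_{(\partial_r)}=\frac12q^{ij}\partial_r\gamma(e_i,e_j)=\alpha+O(\eps^2)$,
while $\tv=\Theta/a_E=O(\eps^2)$. Therefore
\be\label{tn}
\tn=-\alpha-\dv X+O(\eps^2,\psi).
\ee

The two divergences of $X$ which have appeared are, up to $O(\eps^2)$,
\be\label{divs}
\nabla\cdot X=\nabla\cdot\xi-u(\xi^2),\qquad
\dv X=\nabla\cdot\xi+\sigma(\xi,\xi)-\tfrac12u(\xi^2).
\ee
To check the second, note that $\dv X=\frac12(\Lie_XP)(e_i,e_i)$ at this order.
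The part of $X$ along $u$ contributes a multiple of the trace of $\sigma$, which
vanishes. The rest is $\nabla\cdot\xi+P([\xi,u],\xi)$, and \eqref{gradu} gives the
stated form.

Now insert \eqref{divJ}, \eqref{C} and \eqref{tn} into \eqref{key}, using
$u(\alpha)=-\kappa\,u(\xi^2)+O(\eps^2)$ and \eqref{divs}. The result is
\be\label{master}
a\,\tl\simeq\Theta-\kappa\big[\alpha-\dv X+2\sigma(\xi,\xi)\big]\psi+2\kappa X(\psi).
\ee
All derivatives of $\psi$ and $\xi$ transverse to the screen have cancelled. This
is a check on the calculation, since the expansion of a surface cannot depend on
the neighbouring leaves.

\subsection{Horizons}

Suppose first that the screen is given. By \eqref{tn}, the condition $\tn<0$ means
that $\chi>0$ at order zero. Such screens will be called \emph{admissible}. Since
$v_B<1$, they include all spacelike slicings of the boundary. By \eqref{master},
the coefficient of $\eps^j$ in $a\tl$ is
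\be
-\kappa(d-1)\chi^{(0)}\psi^{(j)}
+\big(\text{terms involving }\psi\text{ only through }\psi^{(1)},\dots,\psi^{(j-1)}\big).
\ee
Each $\psi^{(j)}$ is thus fixed algebraically. Equation \eqref{Theta} gives
$\psi^{(1)}=0$ and determines $\psi^{(2)}$. If $\xi$ is covariant then
$\chi^{(0)}=1$, and the recursion divides only by a constant. This proves the
following.

\begin{result}\label{R1}
Every admissible screen has exactly one marginal horizon. Its depth is local in
the fluid variables and the tilt at each order, and
\be\label{depth}
\psi=\frac{\psi_*}{1-v_B^2\xi^2}+O(\eps^3),\qquad
\psi_*\equiv\frac{4\sigma^2}{d^2(d-1)} .
\ee
If $\xi$ is covariant, so are $\psi$, $v$ and $J$.
\end{result}

These horizons are also outer in the sense of \cite{Hayward}. Indeed, by \eqref{n}
a displacement along $n$ increases $\psi$ at unit rate at order zero, and so
changes $\tl$ at the rate $-\kappa(d-1)\chi<0$.

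The constant $v_B$ is the butterfly velocity of the black brane \cite{SS,RSS}. Its
appearance has a known counterpart in the membrane theory of entanglement, where
the extremal surfaces lying on the horizon are those which move at this speed
\cite{Mezei,MV}.

The choice $\xi=0$ takes the rest spaces of the fluid as the screen. Its marginal
horizon will be called the \emph{comoving horizon}. For it \eqref{master} gives
\be\label{comoving}
\psi=\frac{2\,\Theta}{d(d-1)}+O(\eps^4).
\ee
At second order $\psi=\psi_*$, $C=2\sigma^2/d(d-1)$, and $v$ is parallel to $J_E$.
These are the results of \cite{BHPS}, so the comoving horizon extends their
solution covariantly to all orders. It is an apparent horizon if and only if the
vorticity vanishes identically.

Suppose next that the hypersurface is given and a foliation is sought. Equation
\eqref{depth} requires $\psi^{(2)}\geq\psi_*^{(2)}$. If equality holds on an open
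set where $\sigma\neq0$, then $\xi=O(\eps)$ there, and
\be\label{twist}
\ud\tau(e_i,e_j)=-2\omega_{ij}+O(\eps^2).
\ee
No choice of the higher order terms can make such a screen integrable unless
$\omega=0$.

Assume instead that $\psi^{(1)}=0$ and that $\psi^{(2)}>\psi_*^{(2)}>0$ at some
point, the higher orders of $\psi$ being arbitrary. Look for a time function
$t=\sum_j\eps^jt^{(j)}$. By \eqref{tilt} and \eqref{depth}, marginality at second
order reads
\be\label{eikonal}
\big(P^{\mu\nu}-\zeta^2u^\mu u^\nu\big)\,\partial_\mu t^{(0)}\partial_\nu t^{(0)}=0,
\qquad \zeta^2=\frac1{v_B^2}\bigg(1-\frac{\psi_*^{(2)}}{\psi^{(2)}}\bigg)>0,
\ee
with $P$ and $u$ taken at order zero. This is the eikonal equation of a Lorentzian
metric. The method of characteristics gives smooth local solutions with
$u(t^{(0)})>0$. The resulting screen is admissible, since
$\chi^{(0)}=\psi_*^{(2)}/\psi^{(2)}$, and it has $X^{(0)}\neq0$.

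A small change $\eta$ in $t$ changes $\xi^2$ by $2X(\eta)/u(t)$. Every term of
$a\tl$ which contains $\xi$ also contains $\psi$. For $j\geq1$, therefore,
$t^{(j)}$ first enters at order $j+2$, and it does so only through the term
$\kappa^2\xi^2\psi$ of \eqref{master}. The equation at that order is
\be
\frac{2\kappa^2\psi^{(2)}}{u(t^{(0)})}\,X^{(0)}\big(t^{(j)}\big)
=\text{terms determined by }t^{(0)},\dots,t^{(j-1)} .
\ee
It is solved by integrating along $X^{(0)}$, in a neighbourhood which does not
depend on $j$. Altogether one has the following.

\begin{result}\label{R2}
Every apparent horizon has $\psi^{(1)}=0$ and $\psi^{(2)}\geq\psi_*^{(2)}$.
Equality on an open set where $\sigma\neq0$ requires $\omega=0$ on that set.
Conversely, any hypersurface with $\psi^{(1)}=0$ is an apparent horizon, to all
orders, near each point at which $\psi^{(2)}>\psi_*^{(2)}>0$.
\end{result}

\subsection{Covariant horizons}

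In \cite{BHPS} an apparent horizon is called covariant if its position and the
direction of $v$ are covariant series. The conjecture is that there is exactly
one, given at second order by $\psi=\psi_*$.

Consider any continuation of that solution, so that $\psi=\psi_*+O(\eps^3)$ and
$v=u+O(\eps^2)$. By \eqref{h}, $h(v,\cdot)=O(\eps^2)$ and
$h(v,u)=2\kappa\psi_*+O(\eps^3)$. Where $\sigma\neq0$, the ratio
$\tau=h(v,\cdot)/h(v,u)$ is therefore a power series. The planes orthogonal to $v$
thus form a screen in the sense used here, and Result \ref{R2} applies to them.
They cannot be both marginal and integrable where $\omega\neq0$.

This could not be seen at second order. The one-form $v^\flat$ dual to $v$
restricts to $2C\tau$ on $\Delta$, and $C$ is itself of second order. By
\eqref{twist}, every marginal continuation has
\be\label{obstruction}
\big(v^\flat\wedge\ud v^\flat\big)(u,e_i,e_j)=4C^2\,\ud\tau(e_i,e_j)
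=-\frac{32\,(\sigma^2)^2}{d^2(d-1)^2}\,\omega_{ij}+O(\eps^6).
\ee
The Frobenius condition on $\Delta$ holds through fourth order only because the
horizon is nearly null.\footnote{For computational convenience, \cite{BHPS} also
imposes the Frobenius condition transversally to $\Delta$, on a particular
extension of $v$. As noted there, only the condition on $\Delta$ belongs to the
definition of the horizon, and that is the one used here. Extra conditions cannot
remove the obstruction \eqref{obstruction}.} Changing the second order solution
does not help: Appendix \ref{appB} exhibits a flow for which no apparent horizon
at all has a covariant $v$.

Uniqueness can still be tested on flows for which the obstruction is absent. Take
a plane-symmetric flow in Minkowski space, with $u$ in the $(x^0,x^1)$ plane and
with $u$ and $b$ depending only on these coordinates. For any constant $c$, the
tilt $\xi=cV_1$ makes $\tau$ a one-form in two variables, so the screen is
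integrable. Result \ref{R1} gives a covariant apparent horizon, of depth $\psi_c$
say. Subtract the equations \eqref{master} for $\psi_c$ and $\psi_0$. Both $\xi$ and
$\psi$ are of second order, so the omitted terms contribute
$O(\eps^6)+O(\eps^2(\psi_c-\psi_0))$, and the terms quadratic in $\xi$ are
$O(\eps^6)$. Hence
\be\label{nonunique}
\psi_c-\psi_0=\frac{c}{d-1}\big(2V_1^\mu\partial_\mu\psi_*+\psi_*\nabla\cdot V_1\big)+O(\eps^6).
\ee
At a point where $u=\partial_0$ and $b=1$, the scalar $\nabla\cdot V_1$ contains
the term $\frac{d-2}{d-1}\partial_1^3u^1$. This third derivative is free initial
data and appears nowhere else in \eqref{nonunique}. The fifth order term is
therefore generically nonzero.

\begin{result}\label{R3}
The second order solution of \cite{BHPS} cannot be continued to an apparent
horizon on any open set where $\sigma\neq0$ and $\omega\neq0$, and there are flows
with no covariant apparent horizon. Generic plane-symmetric flows have a
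one-parameter family of covariant apparent horizons, whose positions agree through
fourth order and differ at fifth.
\end{result}

One might weaken the conjecture by asking only that the hypersurface be covariant,
whatever its foliation. Uniqueness then fails already at second order. By Result
\ref{R2}, each covariant hypersurface $\psi=c\,\psi_*$ with $c>1$ is locally an
apparent horizon wherever $\sigma\neq0$. Its slices are spacelike on the boundary
when $c<2(d-1)/(d-2)$.

\section{The hydrodynamic entropy current to all orders\label{entropy}}

\subsection{The second law}

The current \eqref{J} does not require a foliation, so the comoving horizon defines
a covariant current to all orders for every flow. For $\xi=0$, equation \eqref{h}
gives $h(v_E,E_i)\simeq-E_i(\psi)$, and hence
$v^\mu\simeq v_E^\mu+P^{\mu\nu}\partial_\nu\psi$. Together with \eqref{a} and
\eqref{comoving} this yields
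\be\label{Jcov}
J^\mu=J_E^\mu-\frac2d\,\Theta\,u^\mu+\frac{2}{d(d-1)}P^{\mu\nu}\partial_\nu\Theta+O(\eps^4).
\ee
At second order $J=J_E-4\sigma^2u/d^2$, which is the current of
\cite{BHPS}.\footnote{The sign of this difference is misprinted in \cite{BHPS}.
The sign given here agrees with the radii found there and with the neutral limit of
Eq.~(4.8) of \cite{PS}.}

On any marginal horizon \eqref{key} gives
\be\label{prod}
\nabla\cdot J=(-a\tn)\,C,\qquad -a\tn=(d-1)\chi+O(\eps)>0 .
\ee
The leading term is $2\sigma^2/d$. This does not establish the second law, because
higher orders take over near zeros of the shear. That regime is the source of the
known constraints on entropy currents \cite{Romatschke}. On a horizon with compact
leaves one would prove $C\geq0$ by a maximum principle \cite{AMS,BF}, but the
comoving horizon has in general no leaves. The argument below is local and
proceeds by completing squares. That idea is used in field theory to construct
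entropy currents order by order \cite{Bhattacharyya,GL}. Here the current is
already fixed by the geometry and cannot be adjusted.

Let $D$ be the connection on screen tensors obtained by projecting $\bn$. It
preserves $q$ and the associated positive norm $|\cdot|$. Below, $DB$ denotes the
derivative of $B$ along the screen and $D^2=q^{ij}D_iD_j$. Appendix \ref{appA}
shows that on every marginal horizon, integrable or not,
\be\label{LC}
LC=|\Sigma|^2,\qquad L=Z+H,\qquad H=-D^2+Y\cdot D .
\ee
Here $\Sigma=\sigma+O(\eps^2)$ is the shear of $\ell$, $Y$ is a screen vector, and
\be\label{Z0}
Z=\kappa(d-1)\chi+O(\eps)>0 .
\ee

The same formula defines $L$ on screen tensors of any rank, and on finite lists of
them. The operator $H$ raises the order in $\eps$, so $L$ has the local inverse
$\sum_{k\geq0}(-Z^{-1}H)^kZ^{-1}$. The Leibniz rule gives
$H|B|^2=2B\cdot HB-2|DB|^2$, which can be rearranged as
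\be\label{square}
L|B|^2=Z^{-1}|LB|^2-Z^{-1}|HB|^2-2|DB|^2 .
\ee
No derivatives were commuted, so integrability plays no role. Define recursively
\be
A_1=\Sigma,\qquad B_j=L^{-1}\big(Z^{1/2}A_j\big),\qquad
A_{j+1}=\big(Z^{-1/2}HB_j,\ \sqrt2\,DB_j\big),
\ee
where the squared norm of a list is the sum of the squared norms of its entries.
Then $A_j$ and $B_j$ are $O(\eps^j)$, and \eqref{square} states that
$L|B_j|^2=|A_j|^2-|A_{j+1}|^2$. Summing over $j$ and using \eqref{LC},
\be
C-\sum_{j=1}^N|B_j|^2=L^{-1}|A_{N+1}|^2=O(\eps^{2N+2})\qquad\text{for every }N.
\ee

The depth can be treated in the same way. Equation \eqref{Cpsi} now reads
$(\hat\kappa-D_{\hat k})\psi=\sum_j|B_j/\lambda|^2$. With $Z$ replaced by
$\hat\kappa$ and $H$ by $-D_{\hat k}$, the identity \eqref{square} holds without
its last term. The same recursion then applies to each square on the right hand
side. In view of \eqref{prod}, this proves the following.

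\begin{result}\label{R4}
On every marginal horizon, to all orders in gradients,
\be\label{sos}
C=\sum_{j\geq1}|B_j|^2,\qquad
\nabla\cdot J=\sum_{j\geq1}\Big|\sqrt{-a\tn}\,B_j\Big|^2,\qquad B_j=O(\eps^j).
\ee
The $B_j$ are local, and they are covariant if the screen is. The depth $\psi$ is
also a sum of squares of local series, with finitely many contributing at each
order.
\end{result}

In this sense every marginal horizon is spacelike or null, lies inside the event
horizon, and obeys the local second law. Each of these inequalities holds up to an
error of arbitrarily high order, uniformly on compact sets, including at zeros of
the shear. For the comoving horizon the first two squares give
\be
\nabla\cdot J=\frac2d\,\big|\sigma+O(\eps^2)\big|^2
+\frac{8}{d^2(d-1)}\,\big|D\sigma+O(\eps^3)\big|^2+O(\eps^6).
\ee
As a crosscheck, the divergence of the transverse gradient term in \eqref{Jcov}
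produces $|D\sigma|^2$ with the same coefficient.

\subsection{Dependence of the area on the slicing}

It remains to relate the covariant current to the areas of actual marginally
trapped surfaces. Let $\Omega$ be a slice of an admissible slicing, and let
$\ud\Omega$ be the contraction of $u$ with the boundary volume form. The flux of a
current $j$ through $\Omega$ is $\int\tau(j)\,\ud\Omega$. The area of the
corresponding leaf of the apparent horizon is $\int a\,\ud\Omega$.

Setting \eqref{master} to zero and using it to eliminate $\alpha\psi$ from
\eqref{a}, one finds
\be\label{area}
a=\tau(J_*)-\dv(\psi X)
+\frac{8}{d^2(d-1)}\,\frac{\sigma^2\,\sigma(\xi,\xi)}{1-v_B^2\xi^2}+O(\eps^4),
\qquad J_*\equiv J_E-\frac{\Theta}{\kappa}\,u .
\ee
The second and third terms are of third order. At second order, then, a tilted
leaf lies deeper by a factor $1/\chi$, but its area changes with depth more slowly
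by the factor $\chi$, and the two effects cancel.

The flux of $J_*$ is the hydrodynamic form of the entropy
$(1-V\partial_V)\,\mathrm{Area}$ of \cite{HWZ}, where $V$ is an affine parameter on
the event horizon and $V\partial_V=u/\kappa$ in equilibrium. The term
$\dv(\psi X)$ integrates to a boundary term. The remaining correction is cubic in
the shear, which is consistent with the amplitude expansions of
\cite{HWZ,VY,FJZC}.

This correction cannot be absorbed into a current. Near a point where
$\sigma\neq0$, choose coordinates with $u=\partial_0$ which are orthonormal at that
point, and write slices as graphs $x^0=\phi(x^i)$. At the chosen point
$\xi_i=-\partial_i\phi$ and $\ud\Omega=\ud^{d-1}x$. The flux density of any fixed
current is an affine function of $\partial_i\phi$.

Suppose that the flux of some fixed current reproduced, through third order, the
change in area under all compactly supported deformations of a slice. The third
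order difference of the two densities, with the total divergence dropped, would
then be a first order Lagrangian for $\phi$ whose Euler--Lagrange expression
vanishes identically. The coefficient of $\partial_i\partial_j\phi$ in that
expression is minus the Hessian of the Lagrangian with respect to
$\partial_i\phi$. By \eqref{area}, at $\xi=0$ this Hessian is a nonzero multiple of
$\sigma^2\sigma_{ij}$. This is a contradiction.

\begin{result}\label{R5}
Through second order, the area element of the apparent horizon of every admissible
slicing equals the flux density of the covariant current \eqref{Jcov}. Through
third order it is given by \eqref{area}. Near a point where $\sigma\neq0$, no
slicing-independent current, covariant or not, reproduces these areas at third
order.
\end{result}

\section{Summary\label{summary}}

This paper has solved the marginal trapping condition in the geometry of conformal
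fluid-gravity duality for an arbitrary admissible screen, to all orders in
gradients. Hydrodynamic covariance does not select an apparent horizon. The
solution of \cite{BHPS} forces the leaves to be tangent to the rest spaces of the
fluid at leading order, and vorticity prevents these spaces from forming surfaces.
For plane-symmetric flows covariant apparent horizons exist but are not unique.

The hypersurface and the current of \cite{BHPS} nevertheless have an invariant
meaning. At second order the hypersurface is the outer limit of all apparent
horizons with a gradient expansion, and the current measures the area of each of
them. Both extend covariantly to all orders, and the extended current obeys the
second law. From third order on, however, the apparent horizon area depends
nonlinearly on the tilt of the slice. An entropy identified with this area, as in
\cite{EW}, is then no longer the flux of a single local current.

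Two questions are left open. The first concerns causality, which was the original
reason to prefer apparent horizons. The comoving horizon is local at each order,
but with vorticity it is not found by solving an equation on one slice, and its
causal properties beyond the gradient expansion are not known. The second is the
extension to charged \cite{PS} and non-conformal fluids. Matter adds
$R_{ab}\ell^a\ell^b$ to the right hand side of \eqref{LC}. This is a sum of squares
for Maxwell and minimally coupled scalar fields, which suggests that Result
\ref{R4} carries over.

\appendix

\section{The focusing identity for a general screen\label{appA}}

For integrable screens \eqref{LC} is the standard deformation formula for
marginally trapped surfaces \cite{AMS,BF}. The derivation below does not assume
integrability.

In this appendix the frame $e_i$ of the screen is taken to be orthonormal with
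respect to $q$, $\bn_i=\bn_{e_i}$, and $R(A,B)=[\bn_A,\bn_B]-\bn_{[A,B]}$.
(Anti)symmetrization includes a factor $1/2$. Write
\be
\bn_i\ell=K_{ij}e_j+s_i\ell,\qquad \bn_in=N_{ij}e_j-s_in,\qquad
\bn_v\ell=\kappa_v\ell+p_ie_i,
\ee
and set $z_i=\ip{\bn_vn}{e_i}$ and $\Gamma_{ij}=\ip{\bn_ve_i}{e_j}=-\Gamma_{ji}$.
Then $\tl=K_{ii}$, and the shear of $\ell$ on a marginal horizon is
\be
\Sigma_{ij}=K_{(ij)}=\tfrac12(\Lie_vh)(e_i,e_j)+CN_{(ij)}=\sigma_{ij}+O(\eps^2).
\ee
Since $v=\ell-Cn$,
\be\label{comm}
[v,e_i]=\beta_iv+(\Gamma_{ij}-K_{ij}+CN_{ij})e_j .
\ee

The vector $m=\ell+Cn$ is normal to a hypersurface, so $\ip{\bn_Am}{B}$ is
symmetric for $A$ and $B$ tangent to $\Delta$. Applied to the pairs $(e_i,e_j)$ and
$(v,e_i)$ this gives
\be\label{symm}
K_{[ij]}=-CN_{[ij]},\qquad p_i=-D_iC+C(2s_i-z_i).
\ee
The first relation is the important one. The twist $K_{[ij]}$ enters the focusing
equation with the sign opposite to the shear, and could spoil positivity. Being
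proportional to $C$, it can be moved into the operator $L$.

Differentiating $\tl$ along $v$ gives
\be
v(\tl)=\ip{\bn_i\bn_v\ell}{e_i}+\ip{\bn_{[v,e_i]}\ell}{e_i}
+\ip{R(v,e_i)\ell}{e_i}+\ip{\bn_i\ell}{\bn_ve_i}.
\ee
The four terms are
\begin{align}
\ip{\bn_i\bn_v\ell}{e_i}&=\kappa_v\tl+\dv p,\\
\ip{\bn_{[v,e_i]}\ell}{e_i}&=\beta\cdot p+(\Gamma_{ij}-K_{ij}+CN_{ij})K_{ji},\\
\ip{R(v,e_i)\ell}{e_i}&=-R_{ab}\ell^a\ell^b+CW,\qquad W\equiv-\ip{R(n,e_i)\ell}{e_i},\\
\ip{\bn_i\ell}{\bn_ve_i}&=K_{ij}\Gamma_{ij}-s\cdot p .
\end{align}
The terms containing $\Gamma$ cancel, and $R_{ab}\ell^a\ell^b=0$ by Einstein's
equations. By \eqref{symm}, $K_{ij}K_{ji}=|\Sigma|^2-C^2N_{[ij]}N_{[ij]}$. Setting
$\tl=0$ and substituting for $p$ yields \eqref{LC}, with
\begin{align}
Y&=3s-z-\beta,\\
Z&=W+(\beta-s)\cdot(2s-z)+\dv(2s-z)+N_{ij}K_{ji}+CN_{[ij]}N_{[ij]} .
\end{align}

At order zero, $Z$ can be evaluated on the horizon of the uniform black brane with
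constant tilt. There $\ell=v=u$, and $\bn_Au=\kappa U(A)u$ for every $A$ tangent to
the horizon. The fields $u$ and $e_i$ commute, so $K$, $\beta$ and $C$ vanish and
$s_i=z_i=-\kappa\xi_i$.

The same formula gives $R(A,B)u=0$ for tangent $A$ and $B$, so only the part
$-\partial_r$ of $n$ contributes to $W$. The brane is a warped product with warp
factor $r$, and the Hessian of $r$ on the two-dimensional base is $f'/2$ times the
base metric. Hence $R(\partial_r,E_i)u=\kappa E_i$ at $r=1$, while
$R(\partial_r,u)u$ is parallel to $u$. Thus $W=\kappa(d-1)$ and
\be
Z=\kappa(d-1)-\kappa^2\xi^2+O(\eps),
\ee
which is \eqref{Z0}. At leading order \eqref{LC} now gives
$C=\sigma^2/\kappa(d-1)\chi$. With $C=\kappa\psi+O(\eps^3)$ this reproduces
\eqref{depth} independently of \eqref{master}.

\section{Example: a plane shear flow\label{appB}}

In Minkowski space of any dimension $d\geq3$, let $y=\partial_2$ and
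\be
b=1,\qquad u=\cosh(\eps x^2)\,\partial_0+\sinh(\eps x^2)\,\partial_1,\qquad
w=\sinh(\eps x^2)\,\partial_0+\cosh(\eps x^2)\,\partial_1 .
\ee
Then $\nabla_\mu u_\nu=\eps\,y_\mu w_\nu$. The flow is geodesic and has no
expansion, so it solves the equations of a perfect fluid. It extends locally to a
formal solution of the full hydrodynamic equations, because each correction obeys
an inhomogeneous linearized Euler system, which is symmetric hyperbolic. The
corrections do not affect the leading terms
\be
\sigma^2=\omega_{\mu\nu}\omega^{\mu\nu}=\tfrac12\eps^2,\qquad
\nabla_\mu\sigma^{\mu\nu}=\nabla_\mu\omega^{\mu\nu}=\tfrac12\eps^2u^\nu .
\ee
Both vectors \eqref{V12} vanish at second order. The transverse part of every
covariant vector is therefore $O(\eps^3)$ on this flow.

Consider any apparent horizon over any open set. By \eqref{v}, the part of $v$
transverse to $u$ is that of $v_E$ plus $2\kappa\psi\,\xi+O(\eps^3)$. The direction
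of $v_E$ is covariant. If the direction of $v$ were covariant too, one would have
$\psi^{(2)}\xi^{(0)}=0$. But $\psi^{(2)}>0$ by \eqref{depth}, so $\xi^{(0)}=0$, and
then \eqref{twist} contradicts integrability. This flow has an apparent horizon for
every spacelike slicing, and no covariant one.

\end{document}
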